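\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problema}{{\bf The completeness problem}}
\newtheorem*{problemb}{{\bf The bound entanglement problem}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_{+}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sg}{\mathscr{S}_{\boldsymbol{\gamma}}}
\newcommand{\gammab}{{\boldsymbol{\gamma}}}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Completeness and bound entanglement problems]
{The completeness and bound entanglement problems for matrices of
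moments of two-mode states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider states of two bosonic modes with finite moments of all
orders. Our main result shows that every finite-dimensional state,
placed on suitable Fock levels and mixed with an arbitrarily small
amount of a product state, yields a state that is uniquely determined
by its moments and has only separable matrices of moments. This
settles a problem raised in [Phys.\ Rev.\ A 80 (2009), 052303]. It
also shows that the Shchukin--Vogel inequalities can miss an almost
maximally entangled pair even when the moments determine the state. In
the opposite direction, if both photon number distributions satisfy
the Carleman condition, then matrices of moments detect all
entanglement, including bound entanglement. This answers a second
question of the same paper. The Carleman condition is optimal: our
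counterexamples occur in every logarithmically convex growth class in
which it fails. They are built from an N-extremal measure supported in
the integers.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
We ask when the entanglement of a two-mode state can be read off from
its matrices of moments. Let $\WW$ be the algebra of polynomials in
the annihilation and creation operators $a$, $a^\dagger$ of one mode.
The \emph{moments} of a two-mode state $\rho$ are the numbers
$\av{f\otimes g}_\rho=\Tr\rho(f\otimes g)$ with $f,g\in\WW$. We call
$\rho$ \emph{determinate} if no other state has the same moments. Two
finite lists $\boldsymbol f=(f_i)$ and $\boldsymbol g=(g_j)$ in $\WW$
give the \emph{matrix of moments}
\begin{equation}\label{mom}
M_{\boldsymbol f,\boldsymbol g}(\rho)=
\Big[\av{f_i^\dagger f_{i'}\otimes g_j^\dagger g_{j'}}_\rho
\Big]_{(i,j),(i',j')},
\end{equation}
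which is a positive semidefinite matrix on a finite-dimensional tensor
product. We say that $\rho$ is \emph{moment-separable} if all these
matrices are separable, and \emph{moment-PPT} if they all have
positive partial transpose (PPT). Precise definitions are given in
Subsections~\ref{sub:states} and~\ref{sub:matrices}.

The moment-PPT property is the system of inequalities of Shchukin and
Vogel \cite{SV05}, in the form given in \cite{MP06}. It contains many
standard entanglement tests for continuous variables. It was presented
as equivalent to the PPT property of $\rho$, and it is quoted as such
in \cite{HHHH09}. Miranowicz, Piani, P.~Horodecki and R.~Horodecki
\cite{MPHH09} showed that separable states are moment-separable, so
that any finite-dimensional separability test can be applied to
\eqref{mom}. They pointed out that the positive factors in a separable
decomposition of a matrix of moments need not come from states. They
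left open whether this allows some entangled states to escape all such
tests (see the discussion following \cite[Proposition~1]{MPHH09}).

It was taken for granted in \cite{MPHH09} that every state is
determinate. This is true under an analytic growth condition
\cite{KKW16}, but not in general: the relative phase of two disjoint
wave packets does not affect any moment \cite{APP69}. Ma \cite{Ma26}
recently used this effect to construct entangled states with the same
moments as separable ones, and observed that the Shchukin--Vogel
inequalities cannot detect them. In those examples the moments
themselves carry no evidence of entanglement, and the factors in the
decomposition do come from states. The point raised in \cite{MPHH09}
is therefore not addressed by them. We state it as follows.

\begin{problema}[{cf.\ \cite[Section~II]{MPHH09}}]
Does every moment-separable state have the same moments as some
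separable state? In particular, is every determinate moment-separable
state separable?
\end{problema}

The second question concerns entangled PPT states, which we call
\emph{bound entangled}. No example of such a state detected by the
criteria of \cite{MPHH09} was found there, and the existence of one
was posed as an open question.

\begin{problemb}[{\cite[Section~V and Conclusions]{MPHH09}}]
Can bound entanglement be detected by applying positive maps to
matrices of moments?
\end{problemb}

Both answers depend on the growth of the moments $s_k^A$ and $s_k^B$
of the photon numbers of the two modes. By a \emph{weight} we mean a
sequence $\gammab=\{\gamma_k\}_{k=0}^\infty$ of positive numbers with
$\gamma_0=1$ and $\gamma_k^2\Le\gamma_{k-1}\gamma_{k+1}$ for $k\Ge1$.
Let $\Sg$ be the class of states for which there is $C>0$ such that
\[
s_k^A\Le C^{k+1}\gamma_k\quad\text{and}\quad
s_k^B\Le C^{k+1}\gamma_k,\qquad k\in\Zp.
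\]
Write $\Pi_d$ for the projection onto the Fock states
$\ket0,\ldots,\ket{d-1}$. We identify its range with $\C^d$. For an
integer $J\Ge1$, define the local isometry $V_J$ on $\C^d\otimes\C^d$
by
\[
V_J\ket{i,j}=\ket{i,2Jj},\qquad 0\Le i,j<d.
\]
Our main result gives a negative solution to the completeness problem.

\begin{thm}\label{main}
Let $\gammab$ be a weight with
$\sum_{k\Ge1}\gamma_k^{-1/(2k)}<\infty$. Let $d\Ge2$, let $\tau$ be a
state on $\C^d\otimes\C^d$, and let $\varepsilon\in(0,1)$. Then for
every sufficiently large integer $J$ there is a one-mode state
$\beta$, diagonal in the Fock basis, such that the state
\begin{equation}\label{rho}
\rho=(1-\varepsilon)V_J\tau V_J^*+\varepsilon\,\frac{\Pi_d}{d}\otimes\beta
\end{equation}
has the following properties{\em :}
\begin{enumerate}
\item[(i)] $\rho\in\Sg$,
\item[(ii)] $\rho$ is determinate,
\item[(iii)] $\rho$ is moment-separable and, in particular,
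moment-PPT.
\end{enumerate}
\end{thm}

For instance, $\rho$ can be taken within $2\varepsilon$, in trace
norm, of the pure state $(\ket{0,0}+\ket{1,2J})/\sqrt2$. For small
$\varepsilon$ such a state is not PPT, and no separable state has its
moments. Nevertheless it satisfies every Shchukin--Vogel inequality
and passes every test of \cite{MPHH09}. Theorem~\ref{main} is proved
in Subsection~\ref{sec:neg}.

Nothing of this kind happens when the photon number distributions
decay a little faster. A moment sequence $\{s_k\}_{k=0}^\infty$
satisfies the \emph{Carleman condition} if
$\sum_{k\Ge1}s_k^{-1/(2k)}=\infty$, with the convention
$0^{-1}=\infty$.

\begin{thm}\label{carleman}
Let $\rho$ be a two-mode state with finite moments. Suppose that
$\{s_k^A\}_{k=0}^\infty$ and $\{s_k^B\}_{k=0}^\infty$ satisfy the
Carleman condition. Then
\begin{enumerate}
\item[(i)] $\rho$ is separable if and only if it is moment-separable,
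\item[(ii)] $\rho$ is PPT if and only if it is moment-PPT.
\end{enumerate}
\end{thm}

The proof is given in Subsection~\ref{sec:pos}. The condition is
needed for both modes, because the first mode of \eqref{rho} contains
fewer than $d$ photons.

Our last theorem solves the bound entanglement problem and identifies
the growth classes in which each criterion is complete. We denote by
$M_r(\rho)$ the matrix \eqref{mom} in which both lists consist of all
monomials $a^{\dagger p}a^q$ with $0\Le p,q\Le r$. Only lists of
monomials are used in \cite{MPHH09}.

\begin{thm}\label{sharp}
For a weight $\gammab$, the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\sum_{k\Ge1}\gamma_k^{-1/(2k)}=\infty$,
\item[(ii)] every moment-separable state in $\Sg$ is separable,
\item[(iii)] every moment-PPT state in $\Sg$ is PPT,
\item[(iv)] for every bound entangled state $\rho\in\Sg$ there are
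$r\in\Zp$ and a positive map $\Phi$ such that
$(\mathrm{id}\otimes\Phi)(M_r(\rho))$ is not positive semidefinite.
\end{enumerate}
The equivalence remains true if \textup{(ii)}--\textup{(iv)} are
required only for determinate states.
\end{thm}

The proof is in Section~\ref{sec:bound}. For states with bounded
photon number the detection in (iv) is elementary, and an explicit $r$
is available (see Proposition~\ref{finite}).

The proof of Theorem~\ref{main} uses a measure that is determinate but
becomes indeterminate after multiplication by a polynomial. Measures
of this type underlie the example, due to Berg and Thill \cite{BT91},
of a determinate rotation invariant measure for which the polynomials
are not dense in $L^2$; see also \cite{BD95}. We need such a measure
on the integers, with prescribed growth, and we obtain it by the
extreme point argument of de Branges \cite{dB59} (see also
\cite{BS98}). We then move it away from the levels occupied by $\tau$
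by an affine map with a large slope, as is done with N-extremal
measures in \cite[Subsection~2.1]{BJJS26}.

The two properties of the measure have separate roles. Determinacy
recovers $\rho$ from its moments. Indeterminacy enters when a
polynomial shifts the photon number by at least $J$, which it must do
in order to connect two of the occupied levels. The shift multiplies
the noise by a polynomial of high degree, and the resulting measure
can no longer be suppressed by a polynomial in the photon number.

\subsection{States and their moments}\label{sub:states}
We write $\Zp=\{0,1,2,\ldots\}$ and use the convention $0^0=1$. Let
$\HH=\ell^2(\Zp)$, with the Fock basis $\{\ket n\}_{n\in\Zp}$. On
finite linear combinations of these vectors, put
\[
a\ket n=\sqrt n\,\ket{n-1},\qquad
a^\dagger\ket n=\sqrt{n+1}\,\ket{n+1},\qquad N=a^\dagger a.
\]
The $*$-algebra $\WW$ is spanned by the monomials $a^{\dagger p}a^q$.
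For $0\Le i<d$, define $e_i\in\WW$ by
\[
e_i=\frac1{\sqrt{i!}}\sum_{l=0}^{d-1-i}\frac{(-1)^l}{l!}\,
a^{\dagger l}a^{l+i}.
\]
This is a truncation of the familiar normally ordered series for
$\ket0\bra i$. Since $a^{\dagger l}a^l=l!\binom Nl$, the binomial
theorem gives
\begin{equation}\label{ei}
e_i\ket n=\delta_{i,n}\ket0,\qquad 0\Le i,n<d.
\end{equation}

A \emph{two-mode state} is a positive operator $\rho$ of trace one on
$\HH\otimes\HH$. Its \emph{photon number distributions} are
\[
\mu_n^A=\Tr\rho(\ket n\bra n\otimes I),\qquad
\mu_n^B=\Tr\rho(I\otimes\ket n\bra n),\qquad n\in\Zp.
\]
We say that $\rho$ has \emph{finite moments} if
$s_k^A:=\sum_n n^k\mu_n^A$ and $s_k^B:=\sum_n n^k\mu_n^B$ are finite
for all $k\in\Zp$. Determinacy is understood within this class of
states. Positivity implies that
\begin{equation}\label{entries}
|\bra{i,j}\rho\ket{i',j'}|^2\Le
\min\{\mu_i^A,\mu_j^B\}\,\min\{\mu_{i'}^A,\mu_{j'}^B\}.
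\end{equation}
Hence the matrix of a state with finite moments decreases faster than
any power of its indices.

Let $\mathcal A\supseteq\WW$ be the $*$-algebra of matrices indexed by
$\Zp$ that have finitely many nonzero diagonals and entries of
polynomial growth. If $X$ is a rapidly decreasing two-mode matrix and
$P\in\mathcal A\otimes\mathcal A$, then $\av P_X:=\Tr(XP)$ is an
absolutely convergent sum of products of matrix entries. Put
\[
\rho_d=(\Pi_d\otimes\Pi_d)\rho(\Pi_d\otimes\Pi_d).
\]
Then $\av P_{\rho_d}\to\av P_\rho$ as $d\to\infty$. In particular,
$\av{P^\dagger P}_\rho\Ge0$, and the Cauchy--Schwarz inequality holds
for the seminorm $\|P\|_\rho=\av{P^\dagger P}_\rho^{1/2}$.

A positive trace class operator is \emph{separable} if it belongs to
the trace norm closure of the set of finite sums
$\sum_\alpha X_\alpha\otimes Y_\alpha$ with positive trace class
factors. Otherwise it is \emph{entangled}. In finite dimensions the
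set of finite sums is already closed. We write $X^\Gamma$ for the
transpose of $X$ in the second factor, taken in the given basis. A
positive operator $X$ is \emph{PPT} if the matrix $X^\Gamma$ is
positive semidefinite. Separable operators are PPT, and both
properties are preserved by the maps
$X\mapsto(S\otimes T)^*X(S\otimes T)$. Since $\rho_d\to\rho$ in trace
norm,
\begin{equation}\label{compress}
\text{$\rho$ is separable (resp.\ PPT) if and only if every $\rho_d$
is.}
\end{equation}

We use two finite-dimensional results. First, if a positive
semidefinite matrix $X$ on $\C^n\otimes\C^n$ is entangled, then
$(\mathrm{id}\otimes\Phi)(X)$ fails to be positive semidefinite for
some positive map $\Phi$ on $n\times n$ matrices \cite{HHH96}. Second,
there is an entangled PPT state on $\C^3\otimes\C^3$ \cite{Hor97}.

\subsection{Matrices of moments}\label{sub:matrices}
A rapidly decreasing Hermitian one-mode matrix $Y$ will be called
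\emph{positive on squares} if $\Tr(Yg^\dagger g)\Ge0$ for all
$g\in\WW$. Every rapidly decreasing positive semidefinite matrix has
this property. The following facts are essentially contained in
\cite{MPHH09}.

\begin{lem}\label{basic}
Let $\rho$ be a two-mode state with finite moments.
\begin{enumerate}
\item[(i)] If all $M_r(\rho)$ are separable \textup{(}resp.\
PPT\textup{)}, then $\rho$ is moment-separable \textup{(}resp.\
moment-PPT\textup{)}.
\item[(ii)] If $\rho$ is a finite sum
$\sum_\alpha X_\alpha\otimes Y_\alpha$ in which all factors are
positive on squares, then $\rho$ is moment-separable.
\item[(iii)] If $\rho$ is separable \textup{(}resp.\ PPT\textup{)},
then it is moment-separable \textup{(}resp.\ moment-PPT\textup{)}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expanding the members of $\boldsymbol f$ and $\boldsymbol g$ in
monomials, we get $M_{\boldsymbol f,\boldsymbol g}(\rho)=(S\otimes
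T)^*M_r(\rho)(S\otimes T)$ for some $r$ and some matrices $S$, $T$.

(ii) The matrix \eqref{mom} is the sum of the tensor products of the
positive semidefinite matrices $[\Tr(X_\alpha f_i^\dagger f_{i'})]$
and $[\Tr(Y_\alpha g_j^\dagger g_{j'})]$.

(iii) If $\rho$ is separable, then the argument for (ii) shows that
$M_r(\rho_d)$ is separable. Monomials have real matrices, so
$M_r(\rho_d)^\Gamma=M_r(\rho_d^\Gamma)$. This matrix is positive
semidefinite if $\rho$ is PPT. In both cases, let $d\to\infty$ and use
(i).
\end{proof}

\subsection{Polynomial approximation under the Carleman condition}
We recall the Denjoy--Carleman theorem \cite[Theorem~19.11]{Rud87}.
Let $\{A_k\}_{k=0}^\infty$ be a weight with
$\sum_{k\Ge1}A_k^{-1/k}=\infty$, and let $G\in C^\infty(\mathbb R)$
satisfy $|G^{(k)}|\Le CA_k$ for all $k$. If all derivatives of $G$
vanish at $0$, then $G=0$. The next lemma is a known consequence of
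this theorem (cf.\ \cite{dJ03}).

\begin{lem}\label{dense}
Let $\mu$ be a probability measure on $\Zp$ whose moments $s_k$ are
finite and satisfy the Carleman condition. Then the polynomials are
dense in $L^8(\mu)$.
\end{lem}

\begin{proof}
We may assume that $\mu\ne\delta_0$. Suppose that $u\in L^{8/7}(\mu)$
and $\sum_n n^ku_n\mu_n=0$ for all $k\in\Zp$. Put
\[
G(t)=\sum_n u_n\mu_n\cos(t\sqrt n),\qquad t\in\mathbb R.
\]
All derivatives of $G$ vanish at $0$. By H\"older's inequality,
$|G^{(k)}|\Le\|u\|_{8/7}A_k$, where $A_k:=s_{4k}^{1/8}$ is a weight.
The terms of the Carleman series are nonincreasing, so
$\sum_kA_k^{-1/k}=\sum_ks_{4k}^{-1/(8k)}=\infty$. Hence $G=0$.
Uniqueness of the Fourier transform of a finite measure gives
$u_n\mu_n=0$ for all $n$.
\end{proof}

\subsection{Minimal annihilating sequences}\label{sub:minimal}
A rapidly decreasing complex function $w$ on a subset of $\Zp$ is
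\emph{annihilating} if $\sum_nw_nq(n)=0$ for every polynomial $q$. By
Lagrange interpolation, an annihilating function with finite support
is zero. The positive and negative parts of a real annihilating
function are measures with the same moments and disjoint supports. We
need a pair of such measures that is minimal in the sense of (b)
below.

\begin{lem}\label{minimal}
Let $\gammab$ be a weight with
$\sum_{k\Ge1}\gamma_k^{-1/(2k)}<\infty$. Then there are an infinite
set $S\subseteq\{n^2:n\in\Zp\}$, an annihilating function
$\sigma\colon S\to\mathbb R\setminus\{0\}$, and constants $b,C_1>0$
such that
\begin{enumerate}
\item[(a)] $\sum_{s\in S}s^k|\sigma_s|\Le b^{-2k}\gamma_k$ for all
$k\in\Zp$,
\item[(b)] if $u\colon S\to\C$ is bounded and $u\sigma$ is
annihilating, then $u$ is constant,
\item[(c)] $|q(x)|^2\Le C_1\sum_{s\in S}\sigma_s^2|q(s)|^2$ for every
polynomial $q$ and every $x\in[-2,-1]$.
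\end{enumerate}
\end{lem}

\begin{proof}
The numbers $\lambda_k=\gamma_k/\gamma_{k-1}$ are nondecreasing, so
$\gamma_k\Le\lambda_k^k$ and $\sum_k\lambda_k^{-1/2}<\infty$. Choose
$b>0$ so small that the numbers $r_0=b$ and $r_k=b\lambda_k^{-1/2}$,
$k\Ge1$, have sum at most $1$. Define
\[
K(x)=\prod_{k=0}^\infty\Big(\frac{\sin r_kx}{r_kx}\Big)^2,\qquad
T(s)=\sup_{k\in\Zp}\frac{(b^2s)^k}{\gamma_k}.
\]
Since $\gamma_k^{1/k}\to\infty$, the function $T$ is finite on
$[0,\infty)$. Moreover, $T\Ge1$, and $s^k/T(s)\to0$ as $s\to\infty$
for every $k$. Estimate the first $k+1$ sines in $K$ by $1$ and the
remaining factors by $1$. Taking the best $k$, we obtain
\begin{equation}\label{Kdecay}
0\Le K(x)\Le\frac1{b^2x^2\,T(x^2)},\qquad x\in\mathbb R\setminus\{0\}.
\end{equation}

The function $K$ is the characteristic function of a sum of
independent uniform random variables, and this sum takes values in
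$[-2,2]$. By \eqref{Kdecay}, it has a $C^\infty$ density. On
$[-\pi,\pi]$ this density equals
$\frac1{2\pi}\sum_{n\in\mathbb Z}K(n)e^{int}$. All its derivatives
vanish at $t=\pi$, so
\[
\sum_{n\in\mathbb Z}(-1)^nn^{2k}K(n)=0,\qquad k\in\Zp.
\]
Thus the function on the squares that equals $1$ at $0$ and
$2(-1)^nK(n)$ at $n^2$, $n\Ge1$, is annihilating. By \eqref{Kdecay},
it has finite norm $\|w\|:=\sum_s|w_s|T(s)$.

Let $\mathcal K$ be the set of real annihilating functions $w$ on the
squares with $\|w\|\Le1$. The map $w\mapsto wT$ identifies
$\mathcal K$ with a convex subset of the unit ball of $\ell^1=c_0^*$.
This subset is weak$^*$ closed, because $s^k/T(s)\to0$. Since
$\mathcal K\ne\{0\}$, the Krein--Milman theorem provides an extreme
point $\sigma\ne0$ of $\mathcal K$. Let $S$ be its support, which is
necessarily infinite. Property (a) follows from
$s^k\Le b^{-2k}\gamma_kT(s)$.

In proving (b), we may assume that $u$ is real. After subtracting a
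constant, we may also assume that $\sum_su_s|\sigma_s|T(s)=0$. For
small $t>0$ the functions $(1\pm tu)\sigma$ are then annihilating and
have norm $\|\sigma\|$. Since $\sigma$ is extreme, $u=0$.

To prove (c), put $R(x)=\sum_{s\in S}\sigma_s/(s-x)$ for
$x\in[-2,-1]$. Applying $\sigma$ to the polynomial
$s\mapsto(q(s)-q(x))/(s-x)$ gives
\begin{equation}\label{cauchy}
q(x)R(x)=\sum_{s\in S}\frac{\sigma_sq(s)}{s-x}.
\end{equation}
If $R(x)=0$, then \eqref{cauchy} shows that $u_s=1/(s-x)$ violates
(b). Hence the continuous function $|R|$ has a positive minimum on
$[-2,-1]$. As $s-x\Ge s+1$, property (c) follows from \eqref{cauchy}
and the Cauchy--Schwarz inequality.
\end{proof}

In the language of the moment problem, (b) and (c) imply that
$\sum_s\sigma_s^2\delta_s$ is an indeterminate N-extremal measure. We
shall use only (a)--(c).

\subsection{AI Disclosure}
The proofs and the text of this paper were produced by an AI system.

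\section{The completeness problem}

\subsection{Negative solution outside the Carleman classes}
\label{sec:neg}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $S$, $\sigma$, $b$ and $C_1$ from Lemma~\ref{minimal}, and put
$L=2d+2$. Steps 1--4 are valid for every integer $J\Ge L$. The choice
of $J$ is made in Step~5.

\medskip
{\sc Step 1}. {\em Construction of the state $\beta$}.

Set
\begin{gather*}
h=2Jd,\qquad \psi(x)=h(x+2),\qquad \Lambda=\psi(S),\\
m_j=2Jj,\qquad F=\{m_0,\ldots,m_{d-1}\}.
\end{gather*}
Then $F\subseteq[0,h)$ and $\Lambda\subseteq\Zp\cap[2h,\infty)$. Since
$S$ consists of squares, the gaps between consecutive points of
$\Lambda$ tend to infinity. Define a probability measure $\nu$ on
$\Lambda$ by
\begin{equation}\label{nu}
\nu_{\psi(s)}=\frac{\kappa\,\sigma_s^2}{(s+2)^L},\qquad s\in S.
\end{equation}
The normalizing constant $\kappa>0$ does not depend on $J$. Put
\begin{equation}\label{beta}
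\beta=\frac1{2d}\sum_{m\in F}\ket m\bra m
+\frac12\sum_{n\in\Lambda}\nu_n\ket n\bra n,
\end{equation}
and let $\rho$ be given by \eqref{rho}. Its distribution $\mu^A$ is
supported in $\{0,\ldots,d-1\}$. Its distribution $\mu^B$ is supported
in $F\cup\Lambda$, and
\begin{equation}\label{muB}
\mu_n^B=\tfrac\varepsilon2\,\nu_n,\qquad n\in\Lambda.
\end{equation}
By Lemma~\ref{minimal}(a), we have $\sum_s|\sigma_s|\Le1$ and
\[
\sum_{n\in\Lambda}n^k\nu_n\Le\kappa h^k\sum_{s\in S}(s+2)^k|\sigma_s|
\Le\kappa(2h)^k\big(2^k+b^{-2k}\gamma_k\big).
\]
Every weight satisfies $\gamma_k\Ge\gamma_1^k$, so (i) follows.

\medskip
{\sc Step 2}. {\em A uniqueness property of $\nu$}.

We claim the following.
\begin{equation}\label{claim}
\begin{minipage}{64ex}
If $E\subseteq\Zp$ has at most $d+1$ points, $w$ is an annihilating
function supported in $E\cup\Lambda$, and
$\sum_{n\in\Lambda}|w_n|^2/\nu_n<\infty$, then $w=0$.
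\end{minipage}
\end{equation}
To see this, put $Q(x)=\prod_{y\in E\setminus\Lambda}(x-y)$ and
\[
u_s=\frac{Q(\psi(s))\,w_{\psi(s)}}{\sigma_s},\qquad s\in S.
\]
The function $Qw$ is annihilating and supported in $\Lambda$. Since
$\psi$ is affine, $u\sigma$ is annihilating as well. By \eqref{nu},
\[
|u_s|^2=\frac{\kappa\,|Q(\psi(s))|^2}{(s+2)^L}\cdot
\frac{|w_{\psi(s)}|^2}{\nu_{\psi(s)}}.
\]
The first factor is bounded, because $2\deg Q\Le L$. Thus $u$ is
square summable. By Lemma~\ref{minimal}(b) it is constant, and hence
$u=0$ because $S$ is infinite. The polynomial $Q$ has no zeros in
$\Lambda$, so $w$ has finite support. Therefore $w=0$.

\medskip
{\sc Step 3}. {\em Determinacy of $\rho$}.

Let $\tilde\rho$ be a state with the same moments as $\rho$, and let
$\tilde\mu^A$, $\tilde\mu^B$ be its photon number distributions. The
polynomial $\prod_{i<d}(x-i)^2$ has integral zero with respect to
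$\mu^A$, and hence with respect to $\tilde\mu^A$. So $\tilde\mu^A$ is
supported in $\{0,\ldots,d-1\}$.

We next show that $\tilde\mu^B=\mu^B$. Fix $y\in\Zp$. If
$v\in L^2(\mu^B+\delta_y)$ is orthogonal to all polynomials, then
$w_n=\bar v_n(\mu_n^B+\delta_{n,y})$ is annihilating. By \eqref{muB},
it satisfies the hypotheses of \eqref{claim} with $E=F\cup\{y\}$.
Hence $v=0$. Consequently, there are polynomials $q_k$ converging to
$\chi_{\{y\}}$ in $L^2(\mu^B+\delta_y)$. Then $q_k(y)\to1$ and
\[
\tilde\mu_y^B\,|q_k(y)|^2\Le\sum_n|q_k(n)|^2\tilde\mu_n^B
=\sum_n|q_k(n)|^2\mu_n^B\longrightarrow\mu_y^B.
\]
Thus $\tilde\mu_y^B\Le\mu_y^B$ for all $y$. Both measures have total
mass one, so they coincide.

Put $X=\tilde\rho-\rho$. By \eqref{entries}, the entry
$\bra{i',n'}X\ket{i,n}$ vanishes unless $i,i'<d$ and
$n,n'\in F\cup\Lambda$. Fix $i,i'<d$ and $j\in\Zp$, and define
\[
w_n=\sqrt{(n+1)\cdots(n+j)}\;\bra{i',n+j}X\ket{i,n},\qquad n\in\Zp.
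\]
It follows from \eqref{ei} that, for every polynomial $q$,
\[
\sum_nq(n)w_n=\av{e_i^\dagger e_{i'}\otimes q(N)a^j}_X=0.
\]
If $j\Ge1$, then only finitely many $n$ satisfy
$n,n+j\in F\cup\Lambda$. So $w$ has finite support, and $w=0$. If
$j=0$, then $|w_n|\Le2\mu_n^B$ by \eqref{entries}, and \eqref{claim}
with $E=F$ gives $w=0$. Since $X$ is Hermitian, all its entries
vanish. This proves (ii).

\medskip
{\sc Step 4}. {\em The noise dominates the coherences between the
levels in $F$}.

We show that there is a constant $C_2$, independent of $J$, such that
\begin{equation}\label{dominate}
|\bra{m'}g^\dagger g\ket m|\Le C_2\,2^{-J/2}\Tr(\beta g^\dagger g),
\qquad g\in\WW,\quad m,m'\in F,\quad m\ne m'.
\end{equation}

Group the monomials in $g$ according to how they change the photon
number. This gives a finite sum
\[
g=\sum_{j\Ge0}a^{\dagger j}q_j(N)+\sum_{j<0}a^{|j|}q_j(N)
\]
with polynomials $q_j$. Hence
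\[
g\ket n=\sum_jc_j(n)\ket{n+j},\qquad
c_j(n)=\sqrt{\omega_j(n)}\,q_j(n),
\]
where
\[
\omega_j(n)=
\begin{cases}
(n+1)(n+2)\cdots(n+j)&\text{if }j\Ge0,\\
n(n-1)\cdots(n-|j|+1)&\text{if }j<0.
\end{cases}
\]
Note that $c_j(n)=0$ when $n+j<0$.

Let $m\in F$, $n=\psi(s)\in\Lambda$, and $|j|\Ge J$. We claim that
\begin{equation}\label{gain}
\omega_j(n)\Ge(n/h)^J\omega_j(m)\Ge2^{J-L}(s+2)^L\omega_j(m).
\end{equation}
The second inequality holds because $n/h=s+2\Ge2$ and $J\Ge L$. For
the first, we distinguish two cases.

Suppose that $j\Ge J$. Then $\omega_j(n)/\omega_j(m)$ is the product
of the numbers $(n+l)/(m+l)\Ge1$, $1\Le l\Le j$. For $l\Le J$ we have
$m+l\Le h$, so each of the first $J$ factors is at least $n/h$.

Suppose that $j\Le-J$. If $m<|j|$, then $\omega_j(m)=0$ and there is
nothing to prove. Otherwise $\omega_j(n)/\omega_j(m)$ is a product of
$|j|\Ge J$ factors $(n-l)/(m-l)\Ge n/m\Ge n/h$. This proves
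\eqref{gain}.

Since $\psi^{-1}(m)\in[-2,-1]$, Lemma~\ref{minimal}(c) applies to the
polynomial $q_j\circ\psi$ at this point. Together with \eqref{nu} and
\eqref{gain}, it yields
\begin{align*}
\sum_{n\in\Lambda}\nu_n|c_j(n)|^2
&\Ge\kappa\,2^{J-L}\omega_j(m)\sum_{s\in S}\sigma_s^2|q_j(\psi(s))|^2\\
&\Ge\kappa\,2^{J-L}C_1^{-1}|c_j(m)|^2,\qquad |j|\Ge J.
\end{align*}
Put $t=\Tr(\beta g^\dagger g)$. By \eqref{beta},
\[
t=\frac1{2d}\sum_{m\in F}\sum_j|c_j(m)|^2
+\frac12\sum_{n\in\Lambda}\nu_n\sum_j|c_j(n)|^2.
\]
Therefore, for every $m\in F$,
\begin{equation}\label{twobounds}
\sum_j|c_j(m)|^2\Le2d\,t\qquad\text{and}\qquad
\sum_{|j|\Ge J}|c_j(m)|^2\Le\frac{2^{L+1}C_1}{\kappa}\,2^{-J}t.
\end{equation}

Now let $m,m'\in F$ be distinct. Then
\[
\bra{m'}g^\dagger g\ket m
=\sum_{m+j=m'+j'}\overline{c_{j'}(m')}\,c_j(m).
\]
In each term $|j-j'|=|m-m'|\Ge2J$, so $|j|\Ge J$ or $|j'|\Ge J$. Split
the sum accordingly, and apply the Cauchy--Schwarz inequality and
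\eqref{twobounds} to each part. This gives \eqref{dominate} with
$C_2=4(2^LdC_1/\kappa)^{1/2}$.

\medskip
{\sc Step 5}. {\em Moment-separability of $\rho$}.

Choose positive semidefinite matrices $P_1,\ldots,P_{d^2}$ that form a
basis of the space of $d\times d$ matrices and have sum $\Pi_d$. For
example, take any basis $\{A_\alpha\}$ of positive semidefinite
matrices. Their sum $A$ is invertible, and
$P_\alpha=A^{-1/2}A_\alpha A^{-1/2}$ will do.

Write $\tau=\sum_{j,l}\tau_{jl}\otimes\ket j\bra l$, so that each
$\tau_{jj}$ is positive semidefinite. There are unique matrices
$Z_\alpha$ such that
\[
\sum_{j\ne l}\tau_{jl}\otimes\ket j\bra l
=\sum_\alpha P_\alpha\otimes Z_\alpha.
\]
By the linear independence of the $P_\alpha$, each $Z_\alpha$ is
Hermitian and has zero diagonal. These matrices do not depend on $J$.
Define
\[
Y_\alpha=\frac\varepsilon d\,\beta
+(1-\varepsilon)\sum_{j\ne l}(Z_\alpha)_{jl}\ket{m_j}\bra{m_l}.
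\]
Since $\sum_\alpha P_\alpha=\Pi_d$, we have
\begin{equation}\label{decomp}
\rho=(1-\varepsilon)\sum_{j=0}^{d-1}\tau_{jj}\otimes\ket{m_j}\bra{m_j}
+\sum_{\alpha=1}^{d^2}P_\alpha\otimes Y_\alpha.
\end{equation}
By \eqref{dominate}, for every $g\in\WW$,
\[
\Tr(Y_\alpha g^\dagger g)\Ge
\Big(\frac\varepsilon d-C_2\,2^{-J/2}\sum_{j,l}|(Z_\alpha)_{jl}|\Big)
\Tr(\beta g^\dagger g).
\]
For all sufficiently large $J$, the expression in parentheses is
positive for every $\alpha$. Then all factors in \eqref{decomp} are
positive on squares, and (iii) follows from Lemma~\ref{basic}(ii).
\end{proof}

\begin{remark}\label{unphysical}
Suppose that the state \eqref{rho} is entangled. By determinacy, at
least one $Y_\alpha$ in \eqref{decomp} does not have the moments of
any positive operator. Thus \eqref{decomp} is a decomposition with
unphysical factors of exactly the kind envisaged in \cite{MPHH09}. It
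has only $d^2+d$ terms, and it serves all matrices of moments at once.
Step~5 also shows that, for fixed $\gammab$ and $\tau$, one may take
$J=O(\log(1/\varepsilon))$ as $\varepsilon\to0$.
\end{remark}

\begin{remark}
Let $d=2$ and let $\tau$ be maximally entangled. Extend the optimal
CHSH observables for $V_J\tau V_J^*$ by the identity on the unoccupied
levels. The resulting Bell operator has norm at most $2\sqrt2$, so its
expectation in $\rho$ is at least $(1-2\varepsilon)2\sqrt2$. A
determinate moment-separable state can therefore violate the CHSH
inequality almost maximally.
\end{remark}

\subsection{Positive solution under the Carleman condition}
\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{carleman}]
The ``only if'' parts are contained in Lemma~\ref{basic}(iii). For the
converse implications, fix $d\Ge1$. We show that the transpose of
$\rho_d$ is a limit of matrices of moments.

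For $i<d$, put
\[
E_i=\ket0\bra i=\frac{a^i\chi_{\{i\}}(N)}{\sqrt{i!}}\in\mathcal A.
\]
By Lemma~\ref{dense}, there are polynomials $q_{i,k}$ such that
$q_{i,k}\to\chi_{\{i\}}$ in $L^8(\mu^A)$ as $k\to\infty$. Define
\[
f_{i,k}=\frac{a^iq_{i,k}(N)}{\sqrt{i!}}\in\WW,\qquad
D_{i,k}=f_{i,k}-E_i.
\]
Then $D_{i,k}^\dagger D_{i,k}=\binom Ni|q_{i,k}-\chi_{\{i\}}|^2(N)$.
Hence
\begin{equation}\label{fourth}
\av{(D_{i,k}^\dagger D_{i,k})^2\otimes I}_\rho\Le
\Big(\sum_n\binom ni^4\mu_n^A\Big)^{1/2}
\|q_{i,k}-\chi_{\{i\}}\|_{L^8(\mu^A)}^4\longrightarrow0.
\end{equation}
Using $\mu^B$ instead of $\mu^A$, we obtain $g_{j,k}\in\WW$, $j<d$,
such that $D'_{j,k}=g_{j,k}-E_j$ satisfies the analogue of
\eqref{fourth} on the second mode.

For all $D,D'\in\mathcal A$, the Cauchy--Schwarz inequality gives
\[
\|D\otimes D'\|_\rho^4\Le\av{(D^\dagger D)^2\otimes I}_\rho\,
\av{I\otimes(D'^\dagger D')^2}_\rho.
\]
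Apply this to the three terms on the right-hand side of
\[
f_{i,k}\otimes g_{j,k}-E_i\otimes E_j
=D_{i,k}\otimes D'_{j,k}+D_{i,k}\otimes E_j+E_i\otimes D'_{j,k}.
\]
It follows that
$\|f_{i,k}\otimes g_{j,k}-E_i\otimes E_j\|_\rho\to0$. Consequently,
\[
\av{f_{i,k}^\dagger f_{i',k}\otimes g_{j,k}^\dagger g_{j',k}}_\rho
\longrightarrow
\av{E_i^\dagger E_{i'}\otimes E_j^\dagger E_{j'}}_\rho
=\bra{i',j'}\rho\ket{i,j}.
\]
Thus the matrices of moments of the lists $(f_{i,k})_{i<d}$ and
$(g_{j,k})_{j<d}$ converge to the transpose of $\rho_d$.

The separable cone and the PPT cone on $\C^d\otimes\C^d$ are closed
and invariant under transposition. So if $\rho$ is moment-separable
(resp.\ moment-PPT), then $\rho_d$ is separable (resp.\ PPT) for every
$d$. An application of \eqref{compress} finishes the proof.
\end{proof}

\section{A solution to the bound entanglement problem}\label{sec:bound}

We begin with states of bounded photon number, for which no
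approximation is needed.

\begin{prop}\label{finite}
If a two-mode state satisfies $\rho=\rho_d$, then $\rho$ is entangled
if and only if $M_{d-1}(\rho)$ is entangled. In particular, there is a
bound entangled state $\rho$ that is detected by a positive map
applied to $M_2(\rho)$.
\end{prop}

\begin{proof}
Let $\boldsymbol e=(e_0,\ldots,e_{d-1})$. By \eqref{ei}, the matrix
$M_{\boldsymbol e,\boldsymbol e}(\rho)$ is the transpose of $\rho_d$.
Each $e_i$ is a combination of monomials $a^{\dagger p}a^q$ with
$p,q\Le d-1$. Hence
$M_{\boldsymbol e,\boldsymbol e}(\rho)=(S\otimes S)^*M_{d-1}(\rho)
(S\otimes S)$ for some matrix $S$. So $\rho$ is separable whenever
$M_{d-1}(\rho)$ is. The converse is Lemma~\ref{basic}(iii). For the
last assertion, take the state on $\C^3\otimes\C^3$ from \cite{Hor97}
and apply \cite{HHH96}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Assume (i), and let $\rho\in\Sg$. Then $\{s_k^A\}$ and $\{s_k^B\}$
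satisfy the Carleman condition, so Theorem~\ref{carleman} gives (ii)
and (iii). If $\rho$ is entangled, then some $M_r(\rho)$ is entangled
by (ii) and Lemma~\ref{basic}(i). Now \cite{HHH96} provides the map
required in (iv).

Assume that (i) fails. We produce determinate counterexamples to
(ii)--(iv). For the state $\rho$ of Theorem~\ref{main}, formulas
\eqref{rho} and \eqref{beta} give
\begin{equation}\label{filter}
V_J^*\rho V_J=(1-\varepsilon)\tau+\frac{\varepsilon}{2d^2}\,I.
\end{equation}
The right-hand side does not depend on $J$. Since $V_J$ is a tensor
product, the matrix \eqref{filter} is separable (resp.\ PPT) whenever
$\rho$ is.

First let $\tau$ be a maximally entangled state of two qubits. For
small $\varepsilon$, the matrix \eqref{filter} is not PPT. Hence
$\rho$ is not PPT, although it is moment-separable. This disproves
(ii) and (iii).

Next let $\tau$ be an entangled PPT state on $\C^3\otimes\C^3$. For
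small $\varepsilon$, the matrix \eqref{filter} is entangled, and
therefore so is $\rho$. On the other hand,
\[
\rho^\Gamma=(1-\varepsilon)V_J\tau^\Gamma V_J^*
+\varepsilon\,\frac{\Pi_3}{3}\otimes\beta\Ge0.
\]
Thus $\rho$ is bound entangled. Every $M_r(\rho)$ is separable, so
$(\mathrm{id}\otimes\Phi)(M_r(\rho))\Ge0$ for every positive map
$\Phi$. This disproves (iv).
\end{proof}

\begin{remark}
The weight $\gamma_k=(k!)^p$, $p>0$, satisfies condition (i) of
Theorem~\ref{sharp} exactly when $p\Le2$. Hence matrices of moments
detect the entanglement of every state for which $e^{t\sqrt n}$ is
integrable with respect to $\mu^A$ and $\mu^B$ for some $t>0$. The
exponent $1/2$ cannot be lowered. Given $\theta\in(0,1/2)$, take
$2<p<1/\theta$ in Theorem~\ref{main}. The resulting states satisfy
$\sum_ne^{n^\theta}\mu_n^B<\infty$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{carleman} extends to any finite number of
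modes on each side. Let $N$ be the total photon number on one side,
let $\Pi_d$ be the projection onto $N<d$, and let $i$ be a
multi-index. Then $\ket0\bra i=a^i\chi_{\{|i|\}}(N)/\sqrt{i!}$, and
$a^{\dagger i}a^i/i!$ is a diagonal operator bounded by $(1+N)^{|i|}$.
This bound replaces $\binom Ni$ in \eqref{fourth}. The photon numbers
of a Gaussian state have a finite exponential moment. Hence the bound
entangled Gaussian states of \cite{WW01} are detected by matrices of
moments as well.
\end{remark}

\begin{remark}
Theorem~\ref{sharp}(iv) concerns the positive map criterion of
\cite{MPHH09}. We have not determined whether the realignment
criterion of that paper, restricted to lists of monomials, detects a
bound entangled state. It does not detect the states of
Theorem~\ref{main}, since their matrices of moments are separable.
\end{remark}

\end{document}
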